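\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ur}{\underline r}
\newcommand{\lin}{\phi_{\rm lin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Small waves with rough nonlinearities\\ on a black hole background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a subextremal Reissner--Nordstr\"om metric, and let $G$ be continuous with $|G(s)|\le K|s|^p$ near $s=0$. Dafermos and Rodnianski showed that for $p>4$, small spherically symmetric solutions of $\Box_g\phi=G(\phi)$ exist globally outside the black hole and decay like $v^{-1}$. We prove global existence and faster pointwise decay for all $p>1+\sqrt2$, without symmetry, provided that $G$ satisfies a Dini condition. H\"older continuity of any order is enough. The Dini condition is sharp: for every concave modulus of continuity which violates it, there are a nonlinearity with that modulus, vanishing to infinite order at $0$, and arbitrarily small smooth data which admit no global continuous solution. In spherical symmetry, continuity of $G$ suffices for all $p>1+\sqrt2$.
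\end{abstract}

A black hole bends light until it refocuses. In Minkowski space $\mathbb R^{3+1}$ the fundamental solution of the wave equation is a positive measure, so a wave can be bounded pointwise by the size of its source. Outside a black hole, light cones develop caustics, beyond which the fundamental solution is no longer a measure. This paper determines what the caustics cost in the small data theory of
\begin{equation}\label{nlw}
\Box_g\phi=G(\phi),
\end{equation}
where $G$ is continuous and
\begin{equation}\label{size}
|G(s)|\le K|s|^p\qquad\text{for }|s|\le\bar s .
\end{equation}

In flat space, John~\cite{john} showed that small solutions are global for $p>1+\sqrt2$ and can blow up for $p<1+\sqrt2$. His a priori estimate needs no symmetry, and uses nothing about $G$ except \eqref{size}. Dafermos and Rodnianski~\cite{dr} obtained a counterpart on Schwarzschild and Reissner--Nordstr\"om. They too assume only \eqref{size}, but they require spherical symmetry and $p>4$. They obtain $|\phi|\le C(\max\{v,1\})^{-1}$, where $v$ is advanced time.

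Later work removed the symmetry and lowered the power. Blue and Sterbenz~\cite{bs} treated $p>3$ on Schwarzschild, where Strichartz estimates~\cite{mmtt} also give small energy solutions for large powers. Lindblad, Metcalfe, Sogge, Tohaneanu and Wang~\cite{lmstw} reached $p>1+\sqrt2$ on Schwarzschild and slowly rotating Kerr. Metcalfe and Wang~\cite{mw} extended this to asymptotically flat spacetimes with a local energy estimate. The exponent cannot be lowered on Schwarzschild~\cite{cg,lz}. For integer powers $p\ge3$, much is known about pointwise decay~\cite{toh,lx,hintz}. These gains came with a stronger hypothesis on the nonlinearity. The proofs in \cite{lmstw,mw} differentiate the equation twice, and assume
\[
|G(s)|+|sG'(s)|+|s^2G''(s)|\le K|s|^p .
\]
It is natural to ask whether \eqref{size} alone is enough, as it is in \cite{john} and \cite{dr}.

We show that it is not, and we find the exact substitute. Theorem~\ref{main} gives global existence and pointwise decay for all $p>1+\sqrt2$, without symmetry, if $G$ is Dini continuous in a scale-invariant sense. No derivative of $G$ is needed. In spherical symmetry it requires only \eqref{size}, and so improves both the range and the rate in \cite{dr}. Theorem~\ref{counter} shows that without symmetry the Dini condition cannot be weakened, however large $p$ is.\footnote{Dini conditions also arise in flat space, for nonlinearities $|s|^p\mu(|s|)$ at the critical power; see~\cite{cr}. There they measure the size of $G$ at zero. Here they measure its oscillation.}

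Both theorems rest on a parametrix which remains valid past the caustics. We write $r^{-2}g$ as the product of a two-dimensional spacetime and the round sphere, and use the first term of a Bessel function expansion on the first factor. This point of view is due to Casals and Nolan~\cite{cn1,cn2}, who proved that the first factor is geodesically convex in the Schwarzschild case. The expansion goes back to Zauderer; see \cite[Theorem 6.4.2]{fr}. The change from a delta singularity to a principal value singularity at a caustic, which drives our counterexample, is also known~\cite{hd,cn2}. What we add is a bound for the error of the parametrix that is uniform up to the horizon and null infinity. Where geometric optics is inaccurate, we compare with the flat fundamental solution, in the spirit of~\cite{mtt}. The finitely many remaining harmonics are treated by compactness.

For $p\le3$ our decay rate falls short of John's flat rate by an arbitrarily small power. We do not treat extremal or rotating black holes.

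\section{The Reissner--Nordstr\"om exterior}
Let the mass and charge satisfy $0\le|e|<M$, and choose units so that $M=1$. Put
\[
r_\pm=1\pm\sqrt{1-e^2},\qquad D=(1-r_+/r)(1-r_-/r),\qquad V=D/r^2 .
\]
Define $x$ by $dx=dr/D$, with $x=0$ at the photon sphere, where $V$ is largest. In a domain of outer communications,
\[
g=r^2(\bar g+d\vartheta^2),\qquad \bar g=V(-dt^2+dx^2),\qquad (t,x,\vartheta)\in\mathbb R^2\times\mathbb S^2 .
\]
We write $s^\pm=\max\{\pm s,0\}$ and $\la s\ra=1+|s|$, and set
\[
u=t-x,\qquad v=t+x,\qquad \sigma=t-|x|,\qquad \tau=1+\sigma^+ .
\]
The function $\sigma$ is nondecreasing along future directed causal curves. It equals $v$ near the horizon and $u$ near infinity. We have $r\sim1+x^+$, and $r+\tau\sim\max\{v,1\}$ for $t\ge0$.

Let $y=1/r$. For some $\kappa>0$,
\begin{equation}\label{ends}
\begin{aligned}
&V\sim r_+^{-1}-y\sim\ee^{-\kappa|x|}&&(x\le0),\\
&|x-r|\lesssim\log(2+x),\qquad |V-x^{-2}|+VrD'\lesssim x^{-3}\log(2+x)&&(x\ge1).
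\end{aligned}
\end{equation}
Here $D'=dD/dr>0$. Finally, let
\[
z=\sqrt V=y\sqrt{(1-r_+y)(1-r_-y)} .
\]
The square root is a concave function of $y$, being the geometric mean of two affine functions, and its slope at $y=0$ is $-1$. Hence
\begin{equation}\label{concave}
z_y\le1,\qquad z_{yy}\le-2 .
\end{equation}
This concavity expresses the negative curvature of the optical metric on the equatorial plane; compare~\cite{gw}.

\section{Solutions}
Let $\Sigma$ be the complete Cauchy surface $\{t=0\}$ through the bifurcation sphere. We prescribe $\phi=\phi_0$ and $N\phi=\phi_1$ on $\Sigma$, where $N$ is the future unit normal. The data need not vanish near the bifurcation sphere.

Let $\mathcal X$ be the closure of the part $\{t\ge0\}$ of one domain of outer communications. It includes the future event horizon. The other three such regions are isometric to it. We identify spherically symmetric sets with their quotients. For a symmetry sphere $P\subset\mathcal X$, the compact set $J^-(P)$ is its causal past in $\mathcal X$.

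Let $\lin$ be the solution of $\Box_g\lin=0$ with the given data. For $F\in L^2_{\rm loc}$, let $\Box_g^{-1}F$ be the $H^1_{\rm loc}$ solution of $\Box_g\phi=F$ with zero data. A \emph{solution} of \eqref{nlw} on $\mathcal X$, or on $J^-(P)$, is a continuous function on that set such that
\[
\phi=\lin+\Box_g^{-1}G(\phi).
\]
If $G$ is locally Lipschitz, the energy estimate shows that solutions are unique. We make no uniqueness claim otherwise, and our results concern all solutions.

Suppose that the data are supported in $\{r\le\bar R\}$. Choose $X\ge1$ so that this set meets $\mathcal X$ inside
\[
\mathcal Q=\{t\ge0,\ u\ge-X\}.
\]
Since $|G(s)|\lesssim|s|$ near zero, the energy estimate shows that every solution vanishes outside $\mathcal Q$.

\section{The main theorems}
The regularity of $G$ will be measured by
\[
\omega_G(\eta,h)=\sup\{|G(s)-G(s')|:\ |s|,|s'|\le\eta,\ |s-s'|\le h\}.
\]
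Our Dini condition is
\begin{equation}\label{dini}
\int_0^\eta\omega_G(\eta,h)\,\frac{dh}h\le K\eta^p\qquad\text{for }0<\eta\le\bar s .
\end{equation}

\begin{theorem}\label{main}
Let $0\le|e|<M$, $p>1+\sqrt2$ and $0<\bar q<\min\{p-2,1\}$. Let $G$ be continuous and satisfy \eqref{size}, and let the data be supported in $\{r\le\bar R\}$. Assume one of the following.
\begin{enumerate}
\item[(a)] $G$ satisfies \eqref{dini}, and $\|\phi_0\|_{H^3(\Sigma)}+\|\phi_1\|_{H^2(\Sigma)}\le\epsilon$.
\item[(b)] The data are spherically symmetric, and $\|\phi_0\|_{C^1(\Sigma)}+\|\phi_1\|_{C^0(\Sigma)}\le\epsilon$. In this case we consider only spherically symmetric solutions.
\end{enumerate}
If $\epsilon$ is small enough, then \eqref{nlw} has a solution on $\mathcal X$. Every solution on $\mathcal X$, or on a set $J^-(P)$, satisfies
\begin{equation}\label{decay}
|\phi|\le C\epsilon\,(\max\{v,1\})^{-1}\,\tau^{-\bar q}.
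\end{equation}
The constant $C$ and the bound on $\epsilon$ depend only on $M,e,p,\bar q,K,\bar s,\bar R$.
\end{theorem}

Thus $\phi$ decays like $v^{-1-\bar q}$ on the horizon, and $r\phi$ decays like $u^{-\bar q}$ towards null infinity.

\begin{remark}
Suppose that $G$ satisfies \eqref{size} and is H\"older continuous of some order $\theta>0$ near zero. Then $\omega_G(\eta,h)\lesssim\min\{\eta^p,h^\theta\}$, and the integral in \eqref{dini} is $O(\eta^p\log(1/\eta))$. So \eqref{dini} holds for every smaller power, and \eqref{decay} holds for the full stated range of $\bar q$.
\end{remark}

\begin{theorem}\label{counter}
Let $0\le|e|<M$. Let $\omega:[0,1]\to[0,\infty)$ be continuous, increasing and concave, with
\[
\omega(0)=0,\qquad \int_0^1\omega(h)\,\frac{dh}h=\infty .
\]
There are a continuous function $G$ with
\[
0\le G(s)\le\omega(1)\,\ee^{-1/|s|},\qquad \omega_G(\eta,h)\le\ee^{-1/\eta}\omega(h)\quad(0<h\le\eta\le1),
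\]
functions $\phi_0,\phi_1\in C_c^\infty(\Sigma)$, and a symmetry sphere $P$ on the photon sphere, with the following property. For every integer $n\ge1$, equation \eqref{nlw} with data $4^{-n}(\phi_0,\phi_1)$ has no solution on $J^-(P)$.
\end{theorem}

\begin{remark}
Fix $p>1+\sqrt2$ and a concave modulus of continuity $\omega$. Consider the class of $G$ with $G(0)=0$ and $\omega_G(\eta,h)\lesssim\eta^p\omega(h/\eta)$ for $0<h\le\eta\le1$. By the two theorems, small data global existence holds throughout this class if and only if $\int_0^1\omega(h)\,dh/h<\infty$.
\end{remark}

\section{Proof of Theorem~\ref{main}: reduction to an estimate}
We may assume that $\bar s\le1$ and $p\le3$. Since $p>1+\sqrt2$ means $p(p-2)>1$, we may also increase $\bar q$ so that
\[
1/p<\bar q<p-2 .
\]
For $0<B\le\bar s$, put
\[
\eta=B\,1_{\mathcal Q}\,(r+\tau)^{-1}\tau^{-\bar q},\qquad \tilde\phi=\max\{-\eta,\min\{\phi,\eta\}\}.
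\]

\begin{theorem}\label{boot}
There is a constant $C_1$ such that the following holds for $B=C_1\epsilon$ and $\epsilon$ small. Let $\mathcal O\subset\mathcal X$ be measurable and spherically symmetric, and suppose that
\[
\phi=\lin+\Box_g^{-1}\big(1_{\mathcal O}G(\tilde\phi)\big).
\]
In case (b), suppose also that $\phi$ is spherically symmetric. Then $\phi$ is continuous on $\mathcal X$, and $|\phi|\le\eta/2$.
\end{theorem}

Theorem~\ref{main} follows. The map $\phi\mapsto\lin+\Box_g^{-1}G(\tilde\phi)$ is continuous on $L^2_{\rm loc}$ and preserves spherical symmetry in case (b). Its range is bounded in $H^1_{\rm loc}$. By the Schauder--Tychonoff theorem it has a fixed point. By Theorem~\ref{boot} this fixed point is continuous and equals its truncation, so it is a solution.

Now let $\phi$ be any solution on $J^-(P)$, with $P$ off the horizon. Suppose that $|\phi|\le\eta$ on $\mathcal O=J^-(P)\cap\{t\le t_*\}$. This is true for $t_*=0$ if $C_1$ is large. Theorem~\ref{boot}, applied to $\lin+\Box_g^{-1}(1_{\mathcal O}G(\phi))$, gives $|\phi|\le\eta/2$ on $\mathcal O$. A continuity argument in $t_*$ yields \eqref{decay}, which extends to the horizon by continuity.

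We prove Theorem~\ref{boot} in Section~\ref{close}, after studying the inhomogeneous equation.

\section{The linear problem}
Let $\Delta$ and $\nabla$ be the Laplacian and gradient on $\mathbb S^2$, and let $\|\cdot\|_m$ be the norm of $L^m(\mathbb S^2)$. The operator $\nu=(\frac14-\Delta)^{1/2}$ equals $\ell+\frac12$ on harmonics of degree $\ell$. The function $\psi=r\,\Box_g^{-1}F$ has zero data and satisfies
\begin{equation}\label{red}
L\psi+\big(\nu^2-\tfrac14+rD'\big)\psi=f,\qquad L=V^{-1}(\pa_t^2-\pa_x^2),\qquad f=-r^3F .
\end{equation}

Take a smooth function $\chi_0$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $\lambda=1,2,4,\dots$, let
\[
\Pi_\lambda=\chi_0(\nu/\lambda)-\chi_0(2\nu/\lambda).
\]
These operators sum to the identity, and $\Pi_1$ is the projection onto constants. Let $\tilde\Pi_\lambda=\tilde\chi(\nu/\lambda)$, where $\tilde\chi\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac14,1]$. We use the Bernstein inequalities for spherical polynomials freely.

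Fix $0<q<1<b$ and $m\ge4$ with $q<1-2/m$. Put $a=1-\frac1{4m}$ and
\[
w=\Big(\frac r{r+\tau}\Big)^a\tau^{-q},\qquad \mu=r^3(r+\tau)^{-2-q}\tau^{-b}.
\]
Given $P=(t_0,x_0)\in\mathcal Q$ off the horizon, we mark the values of $r,y,z,u,\sigma,\tau$ at $P$ with the subscript $0$. We set
\begin{gather*}
J=J^-(P)\cap\mathcal Q,\qquad R=\min\{r_0,\tau_0\},\qquad \ur=\min\{r,r_0\},\\
\alpha=t_0-t-|x-x_0|,\qquad \delta=|x|+|x_0|-(t_0-t),\qquad k=\ee^{-c_*\delta^-}.
\end{gather*}
The small constant $c_*>0$ is fixed in Section~\ref{param}. In flat space, Huygens' principle would confine the fundamental solution to $\alpha,\delta\ge0$. Note that
\begin{equation}\label{elem}
w(P)\sim R^a\tau_0^{-a-q},\qquad \alpha\le u_0-u,\qquad \alpha+\delta=2\min\{|x|,|x_0|\}\,1_{xx_0>0}.
\end{equation}
Unless another measure is shown, $\iint$ is the integral over $J$ with respect to the volume form $V\,dt\,dx$ of $\bar g$. The norm of $L^2(J)$ is $(\iint\|\cdot\|_2^2)^{1/2}$.

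\begin{theorem}\label{linear}
Let $\psi$ solve \eqref{red} with zero data, where $f$ is measurable and $|f|\le\mu1_{\mathcal Q}$. Then, uniformly in $P$ and $\lambda$,
\begin{equation}\label{lin1}
\|\Pi_\lambda\psi(P)\|_m\lesssim w(P).
\end{equation}
If $\lambda>\tau_0$ and $f=f_1+f_2$ on $J$, then
\begin{equation}\label{lin2}
\|\Pi_\lambda\psi(P)\|_\infty\lesssim\iint k\,\|f_1\|_\infty+\lambda^{-1/2}\tau_0^3\big(1+\|\nabla f_2\|_{L^2(J)}\big).
\end{equation}
\end{theorem}

Throughout this section, $\psi$ and $f$ are as in the theorem.

\subsection{Preliminary estimates}
\begin{lemma}\label{int}
We have
\[
\iint k\,(\mu+w)\lesssim w(P),\qquad \iint k\,\frac{\ur}{\la\delta\ra}\,w\lesssim w(P)\log(2+R).
\]
This holds for any exponents $0<a,q<1$.
\end{lemma}
\begin{proof}
Where $x\le0$, we have $\ur\lesssim1$ and $\mu\lesssim w\sim\tau^{-a-q}$. Also $0\le\sigma_0-\sigma\le2|x|+\delta^-$, so $kV\lesssim\ee^{-c|x|-c(\sigma_0-\sigma)}$. Since $\tau_0\le\tau\la\sigma_0-\sigma\ra$, this region contributes $O(\tau_0^{-a-q})$.

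Where $x\ge0$, we use the coordinates $(u,v)$. Here
\begin{gather*}
-X\le u\le\min\{v,\sigma_0\},\qquad v=\sigma_0+\delta,\qquad \delta\le2x_0^+,\\
r\sim\la v-u\ra,\qquad \tau\sim\la u\ra,\qquad r+\tau\sim\la v\ra .
\end{gather*}
Suppose first that $v\le2\tau_0$. Then $\delta\lesssim R$ and $\ur\lesssim\min\{r,R\}$. Split the integral in $u$ at $u=v/2$, and use $v-u\ge\delta^+$. This gives
\begin{equation}\label{inner}
\int V(\mu+w)\,du\lesssim\la v\ra^{-a-q}\la\delta^+\ra^{a-1},\qquad \int V\ur\,w\,du\lesssim\la v\ra^{-a-q}R^a .
\end{equation}
Since $\tau_0\lesssim\la v\ra\la\delta^-\ra$, integration in $\delta$ against $k$ and $k/\la\delta\ra$ gives the stated bounds.

The case $v>2\tau_0$ occurs only if $r_0\gtrsim\tau_0$, and then $r\sim v\sim\delta$. We have
\[
\int V(\mu+w)\,du\lesssim v^{-1-q}+v^{-2}\tau_0^{1-q}.
\]
The integral of this over $v>2\tau_0$ is $O(\tau_0^{-q})$, and $\tau_0^{-q}\sim w(P)$.
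\end{proof}

\begin{lemma}\label{energy}
We have $\|\nabla\psi\|_{L^2(J)}\lesssim\tau_0^{1/2}$. Each $\Pi_\lambda\psi$ is continuous on $\mathcal X$, and $\|\Pi_\lambda\psi(P)\|_\infty\le C_\lambda\tau_0^{3/2}$.
\end{lemma}
\begin{proof}
The norm of $V\mu1_{\mathcal Q}$ in $L^2(dx)$ is $O(\la t\ra^{-1-q})$. Its norm in $L^1_tL^2_x$ over $\{\sigma\le s\}$ is $O(\ee^{-\kappa s^-})$. The energy identity for $\pa_t$ therefore gives
\[
\int\big(\|\pa_t\psi\|_2^2+\|\pa_x\psi\|_2^2\big)\,dx\lesssim1,\qquad \int_{\sigma=s}V\|\nabla\psi\|_2^2\,dx\lesssim\ee^{-2\kappa s^-}.
\]
Integrating the second bound over $s\le\sigma_0$ proves the first claim.

The first bound and the one-dimensional Sobolev inequality give $\|\psi\|_2\lesssim t^{1/2}\le(\tau+|x|)^{1/2}$. Insert this in d'Alembert's formula
\[
\Pi_\lambda\psi(P)=\frac12\iint\Pi_\lambda\big(f-(\nu^2-\tfrac14+rD')\psi\big).
\]
We obtain the bound $C_\lambda\tau_0^{3/2}$. Continuity follows from the same formula, since $\bar g$ is smooth up to the horizon.
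\end{proof}

\subsection{The geodesics of $\bar g$}
Parametrize the past directed timelike geodesics from $P$ by proper time $\Theta$ and rapidity $\beta$. In this subsection a prime denotes $\pa_\Theta$. The quantity $E=-Vt'=z_0\cosh\beta$ is conserved, and
\[
(y')^2=E^2-V,\qquad y''=-\tfrac12V_y,\qquad y'(0)=z_0\sinh\beta .
\]
In these polar coordinates $\bar g=-d\Theta^2+j^2d\beta^2$, where
\[
j''+\mathcal Kj=0,\qquad j(0)=0,\qquad j'(0)=1,\qquad \mathcal K=\tfrac12V_{yy}=1-6y+6e^2y^2 .
\]
Moreover $\pa_\beta y=Ej$, since both sides solve the same equation with the same data. Put $A=(\Theta/j)^{1/2}$.

\begin{lemma}\label{geo}
Each point in the chronological past of $P$ lies on exactly one of these geodesics. The functions $\Theta^2$ and $A$ are smooth up to the past light cone of $P$, where $A=1$. We have
\begin{equation}\label{lower}
\Theta\gtrsim\delta^-,\qquad \Theta^2\ge2\alpha|y-y_0| .
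\end{equation}
There is a constant $\Theta_*>0$ such that at every point of $J$ one of the following holds, with constants independent of $P$.
\begin{enumerate}
\item[(A)] $\Theta\le\Theta_*$, $j\sim\Theta$ and $|LA|\lesssim1$.
\item[(B)] $\Theta\ge\Theta_*$, $j\gtrsim\ee^{c\Theta}$ and $|LA|\lesssim A$.
\item[(C)] $3\le\Theta\le4$, $|\sin\Theta|\lesssim j\le1$, $|LA|\lesssim Aj^{-2}$, $\ur\lesssim R$, and
\[
j^{-2}\lesssim\min\Big\{\ur,\ \frac{\ur\log(2+\ur)}{\la\delta\ra}\Big\}.
\]
\end{enumerate}
Finally, $\iint_{\Theta\le\Theta_*}\Theta^{-1}\lesssim R^{1/2}$.
\end{lemma}
\begin{proof}
\emph{No conjugate points.} The geodesic equations give $z''+\mathcal Kz=E^2z_{yy}$. Let $\zeta=z+c_0E^2$, where $c_0>0$ and $c_0\sup|\mathcal K|\le1$. By \eqref{concave}, $\zeta''+\mathcal K\zeta\le-E^2$. As long as $j\ge0$, it follows that
\begin{equation}\label{wronsk}
j'\zeta-j\zeta'\ge\zeta(0)+E^2\int_0^\Theta j,\qquad j'z-jz'\ge z_0 .
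\end{equation}
Thus $j/\zeta$ is increasing, and $j>0$ for all $\Theta>0$.

Every geodesic crosses each line $t=\mathrm{const}<t_0$. As $j>0$, the crossing point is strictly monotone in $\beta$, and it sweeps out the interval between the two null rays. This proves the first assertion. In two dimensions the exponential map is nonsingular at null vectors, and its Jacobian $j/\Theta$ equals $1$ there. This proves the second.

By the Gauss lemma, $\Theta$ is at least the length of any causal curve from the point to $P$. For the first bound in \eqref{lower}, follow a null ray to $x=0$, stay there for a time $\delta^-$, and follow a null ray to $P$. For the second, take the curve which is monotone in $x$ and has $dt=|dx|+\alpha|dy|/|y-y_0|$, noting that $|dy|=V|dx|$.

\emph{The function $LA$.} In polar coordinates $L=\pa_\Theta^2+(j'/j)\pa_\Theta-(j^{-1}\pa_\beta)^2$. Hence
\begin{equation}\label{LA}
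\frac{LA}A=\frac14\Big(\frac{(j')^2}{j^2}-\frac1{\Theta^2}\Big)+\frac{\mathcal K}2+\frac{j_{\beta\beta}}{2j^3}-\frac{5j_\beta^2}{4j^4}.
\end{equation}
The functions $j_\beta$ and $j_{\beta\beta}$ have zero initial data, and satisfy
\begin{equation}\label{jb}
\begin{aligned}
j_\beta''+\mathcal Kj_\beta&=-\mathcal K_yEj^2,\\
j_{\beta\beta}''+\mathcal Kj_{\beta\beta}&=-3\mathcal K_yEjj_\beta-\mathcal K_{yy}E^2j^3-\mathcal K_yE_\beta j^2,
\end{aligned}
\end{equation}
where $|E_\beta|\le E$. Since $y$ is bounded and $|y'|\ge E-\max z$, we always have $E\min\{\Theta,1\}\lesssim1$.

\emph{Short geodesics.} For $\Theta\le\Theta_*$, with $\Theta_*$ small, we have $j=\Theta+O(\Theta^3)$ and $j'=1+O(\Theta^2)$. By \eqref{jb}, $j_\beta$ and $j_{\beta\beta}$ are $O(\Theta^3)$. Now \eqref{LA} gives (A).

From now on $\Theta\ge\Theta_*$, so that $E\lesssim1$. Since $z\le E$ and $j/\zeta$ is increasing,
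\begin{equation}\label{jE}
j\gtrsim E .
\end{equation}
Let $E_*$ be a small constant.

\emph{The case $E\ge E_*$.} Here $\zeta\sim1$. By \eqref{wronsk}, $h=j/\zeta$ satisfies $h'\ge c\int_0^\Theta h$, so $h(s+2)\ge(1+c)h(s)$. Therefore $j(s')\gtrsim\ee^{c(s'-s)}j(s)$ for $s\le s'$. The Green function for \eqref{jb} then obeys
\[
j(\Theta)j(s)\int_s^\Theta j^{-2}\lesssim\frac{j(\Theta)}{j(s)} .
\]
It follows in turn that $|j_\beta|\lesssim j^2$ and $|j_{\beta\beta}|\lesssim j^3$. Also $|j'|\lesssim1+\int_0^\Theta j\lesssim j$. This gives (B).

\emph{The case $E<E_*$.} The geodesic stays in one of the two components of $\{z\le E\}$. In the component next to the horizon, $y''\ge c$ and $|y'|\le E$. This would force $\Theta\lesssim E_*$, which is excluded if $E_*$ is small.

In the other component, $y\sim z\le E$. Then $y''=-(1+O(E))y$ and $\mathcal K=1+O(E)$. Since $y>0$, Sturm comparison gives $\Theta\le\pi+O(E)\le4$. Hence
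\[
j=\sin\Theta+O(E),\qquad j'=\cos\Theta+O(E),\qquad |j_\beta|+|j_{\beta\beta}|\lesssim E .
\]
By \eqref{jE}, $|\sin\Theta|\lesssim j$ and $|LA|\lesssim Aj^{-2}$. Let $c_1$ be another small constant. If $j\ge c_1$, we are in case (B).

Suppose that $j<c_1$. Then $\Theta\ge3$ and $j'\le-\frac12$. As $|z'|\le E$, the second inequality in \eqref{wronsk} gives
\begin{equation}\label{jEr}
jE\ge z_0+z/2\gtrsim1/\ur .
\end{equation}
Together with \eqref{jE}, this shows that $j^{-2}\lesssim\ur$.

Since $\Theta\ge3$, the concave function $y$ has an interior maximum on the geodesic. So the part of the geodesic in $\{r\le\ur\}$ begins and ends at $r=\ur$. Consider
\[
Y=-\frac{y'}{Ez}=\pm\sqrt{z^{-2}-E^{-2}},\qquad\text{for which}\qquad Y'=\frac{z_yE}V\le|t'| .
\]
Since $z^{-1}\ge r$, the part in $\{r\le\ur\}$ takes coordinate time at least $2\ur-2/(E^2\ur)$. The rest takes time at least $|x-x_0|$. By \eqref{jEr},
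\[
\alpha\ge2\ur-Cj^2\ur\ge\ur
\]
if $c_1$ is small. Now \eqref{elem} gives $\ur\le u_0-u\lesssim\tau_0$, so $\ur\lesssim R$. It also gives, with \eqref{ends} and \eqref{lower},
\[
-C\le\delta=2\min\{x,x_0\}-\alpha\lesssim\log(2+\ur)+j^2\ur .
\]
As $j^2\ur\gtrsim1$, this completes the proof of (C).

\emph{The integral.} Where $\Theta\le\Theta_*$, we have $\delta\ge-C$. So \eqref{elem} gives $\alpha\lesssim R+x^-$. In the coordinates $(\alpha,y)$ the volume form is $d\alpha\,dy$. By \eqref{lower},
\[
\iint_{\Theta\le\Theta_*}\Theta^{-1}\lesssim\int_0^{1/r_+}(R+x^-)^{1/2}|y-y_0|^{-1/2}\,dy\lesssim R^{1/2},
\]
since $x^-$ grows only logarithmically as $y\to1/r_+$.
\end{proof}

\subsection{The parametrix}\label{param}
Let $J_0$ be the Bessel function. We have $2\pa_\Theta A+(\pa_\Theta j/j-1/\Theta)A=0$. Together with Bessel's equation, this gives
\[
(L+\nu^2)\big(AJ_0(\nu\Theta)\big)=(LA)J_0(\nu\Theta).
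\]
For each value of $\nu$, the function $AJ_0(\nu\Theta)$ is smooth up to the light cone and equals $1$ there. Riemann's method, applied to each harmonic, yields the exact identity
\begin{equation}\label{riemann}
\psi(P)=\frac12\iint J_0(\nu\Theta)\big(Af-\mathcal E\psi\big),\qquad \mathcal E=LA+(rD'-\tfrac14)A .
\end{equation}
We need the following standard bounds on the sphere.

\begin{lemma}\label{sphere}
The operator $T=J_0(\nu\Theta)\tilde\Pi_\lambda$ satisfies
\begin{gather*}
\|T\|_{2\to2}\lesssim(1+\lambda\Theta)^{-1/2},\qquad \|T\|_{2\to\infty}\lesssim(\lambda/\Theta)^{1/2},\\
\|T\|_{\infty\to\infty}\lesssim\Big(\frac{1+\lambda|\sin\Theta|}{1+\lambda\Theta}\Big)^{1/2}.
\end{gather*}
\end{lemma}
\begin{proof}
The first two bounds follow from $|J_0(s)|\lesssim\la s\ra^{-1/2}$ and Bernstein's inequality. For $s\gtrsim1$, $J_0(s)$ is a sum of $\ee^{\pm is}$ times symbols of order $-\frac12$. So for the third it suffices to show that
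\[
\|\ee^{i\theta\nu}h(\nu/\lambda)\|_{\infty\to\infty}\lesssim(1+\lambda|\sin\theta|)^{1/2},
\]
uniformly for $h$ in a bounded subset of $C_c^\infty(0,\infty)$. When $\lambda\Theta\le1$ we use this with $\theta=0$.

The kernel at angular distance $\gamma$ is $(2\pi)^{-1}\sum_\ell\nu\,\ee^{i\theta\nu}h(\nu/\lambda)P_\ell(\cos\gamma)$. For $\gamma\le\pi/2$, the Mehler--Dirichlet formula gives
\[
P_\ell(\cos\gamma)=\frac1\pi\int_{-\gamma}^\gamma\frac{\ee^{i\nu s}\,ds}{\sqrt{2\cos s-2\cos\gamma}}=\sum_\pm\ee^{\pm i\nu\gamma}c_\pm(\nu,\gamma),
\]
with $|\pa_\nu^nc_\pm|\lesssim\nu^{-n}(1+\nu\gamma)^{-1/2}$. Summation by parts bounds the kernel by
\[
C\lambda^2(1+\lambda\gamma)^{-1/2}\sum_\pm\big(1+\lambda\operatorname{dist}(\theta\pm\gamma,2\pi\mathbb Z)\big)^{-3}.
\]
Its integral against $\sin\gamma\,d\gamma$ has the required size. The other hemisphere is treated in the same way, since replacing $\gamma$ by $\pi-\gamma$ amounts to shifting $\theta$ by $\pi$.
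\end{proof}

Define
\[
\mathcal N_\lambda(P)=\sup_J\frac{\|\Pi_\lambda\psi\|_m}w .
\]
This is finite, because $J$ is compact.

\begin{proposition}\label{curved}
Estimate \eqref{lin2} holds. If $\lambda\ge R^{1/2}$, then
\[
\|\Pi_\lambda\psi(P)\|_m\lesssim w(P)\Big(1+(R^{1/2}/\lambda)^{\frac1{8m}}\log^2(2+R)\,\mathcal N_\lambda(P)\Big).
\]
\end{proposition}
\begin{proof}
Let $\lambda\ge R^{1/2}$. In case (B) we have $A\lesssim\ee^{-c\Theta}$. By \eqref{lower}, we can fix $c_*$ so that $A\lesssim k$ in this case. In cases (A) and (C) we have $k\sim1$, and in case (C) also $\lambda j\gtrsim1$. Lemmas~\ref{geo} and~\ref{sphere} now give, in all cases,
\begin{equation}\label{AT}
A\|T\|_{\infty\to\infty}\lesssim k,\qquad A\|T\|_{2\to\infty}\lesssim(\lambda/j)^{1/2}.
\end{equation}
Apply $\Pi_\lambda$ to \eqref{riemann}. By \eqref{AT} and Lemma~\ref{int}, the term containing $f$ is $O(w(P))$.

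For the other term, we interpolate between the bounds on $L^2$ and $L^\infty$. With $\theta=\frac1{8m}$, we get
\[
|\mathcal E|\,\|T\|_{m\to m}\lesssim
\begin{cases}
(\lambda\Theta)^{-\theta}&\text{in case (A)},\\
k\,\lambda^{-1/m}&\text{in case (B)},\\
j^{-2}(\lambda j)^{-1/m}&\text{in case (C)}.
\end{cases}
\]
We must integrate this against $w$. In case (C) it is at most
\[
C\,(R^{1/2}/\lambda)^{1/m}\log(2+R)\,\frac{\ur}{\la\delta\ra}.
\]
So Lemma~\ref{int} handles (B) and (C). In case (A), H\"older's inequality gives
\[
\lambda^{-\theta}\Big(\iint_{\Theta\le\Theta_*}\Theta^{-1}\Big)^\theta\Big(\iint k\,w^{1/(1-\theta)}\Big)^{1-\theta}\lesssim(R^{1/2}/\lambda)^\theta w(P).
\]
Here we used Lemma~\ref{int} with the exponents $a/(1-\theta)$ and $q/(1-\theta)$, both less than $1$. This proves the second assertion.

Now let $\lambda>\tau_0$. Then $\|\Pi_\lambda h\|_2\lesssim\lambda^{-1}\|\nabla h\|_2$, and $|\mathcal E|\lesssim\tau_0A$ in all three cases. So \eqref{riemann} and \eqref{AT} give
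\[
\|\Pi_\lambda\psi(P)\|_\infty\lesssim\iint k\|f_1\|_\infty+\lambda^{-1/2}\iint j^{-1/2}\big(\|\nabla f_2\|_2+\tau_0\|\nabla\psi\|_2\big).
\]
The volume of $J$ is $O(\tau_0)$, so Lemma~\ref{geo} gives $\iint j^{-1}\lesssim\tau_0^{3/2}$. The Cauchy--Schwarz inequality and Lemma~\ref{energy} yield \eqref{lin2}.
\end{proof}

\subsection{Comparison with flat space}
The error in Proposition~\ref{curved} is small only for angular frequencies beyond $R^{1/2}$. Below that scale the flat fundamental solution is a better approximation. The two ranges overlap because $m$ is finite.

\begin{proposition}\label{flat}
If $R$ exceeds a fixed constant, then for all $\lambda$,
\[
\|\Pi_\lambda\psi(P)\|_m\lesssim w(P)\big(1+\lambda^{2-1/m}R^{-a}\mathcal N_\lambda(P)\big).
\]
\end{proposition}
\begin{proof}
Replace $\psi$ and $f$ by $\Pi_\lambda\psi$ and $\Pi_\lambda f$. Let $\chi(x)$ vanish for $x\le1$ and equal $1$ for $x\ge2$. Then $(\pa_t^2-\pa_x^2-x^{-2}\Delta)(\chi\psi)=S_1+S_2+S_3$, where
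\[
S_1=\chi Vf,\qquad S_2=\chi\big((V-x^{-2})\Delta-VrD'\big)\psi,\qquad S_3=\chi''\psi-2\pa_x(\chi'\psi).
\]
Kirchhoff's formula on $\mathbb R^{3+1}$ reads
\[
\psi(P)=\frac12\iint_{\alpha,\delta\ge0}\mathcal M_\xi(S_1+S_2+S_3)\,dt\,dx,\qquad \xi=\frac{x^2+x_0^2-(t_0-t)^2}{2xx_0}.
\]
Here $\mathcal M_\xi$ averages over circles of angular radius $\arccos\xi$, and acts on harmonics of degree $\ell$ as $P_\ell(\xi)$. It is a contraction on $L^\infty$. By Lemma~\ref{int}, $S_1$ contributes $O(w(P))$.

The classical bound $|P_\ell(\xi)|\lesssim\nu^{-1/2}(1-\xi^2)^{-1/4}$ and interpolation give
\[
\|\mathcal M_\xi\tilde\Pi_\lambda\|_{m\to m}\lesssim\lambda^{-1/m}(1-\xi^2)^{-1/2m}.
\]
Fix $x\ge1$ and let $\underline x=\min\{x,x_0\}$. We have
\[
\alpha+\delta=2\underline x,\qquad 1-\xi\ge\frac{\alpha^2}{2\underline x^2},\qquad 1+\xi\ge\frac\delta{2\underline x}.
\]
Hence $\int(1-\xi^2)^{-1/4}dt\lesssim x$. On the domain of integration, $\max\{u_0-2x,-X\}\le u\le u_0$. With $q'=q/(1-2/m)<1$, this gives $\int\tau^{-q'}dt\lesssim x\,\tau_0^{-q'}$. Also $v\ge u_0$, so $w\lesssim(x/\tau_0)^a\tau^{-q}$. By H\"older's inequality,
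\[
\int(1-\xi^2)^{-1/2m}\,w\,dt\lesssim x^{1+a}\tau_0^{-a-q}.
\]
By \eqref{ends}, the contribution of $S_2$ is therefore at most a constant times
\[
\lambda^{2-1/m}\mathcal N_\lambda(P)\,\tau_0^{-a-q}\int_1^\infty x^{a-2}\log(2+x)\,dx\lesssim\lambda^{2-1/m}\mathcal N_\lambda(P)R^{-a}w(P).
\]

The term $S_3$ is integrated over a region where $1\le x\le2$ and $|t-u_0|\le2$. There $w\sim R^{-a}w(P)$, $|\pa_x\xi|\lesssim1$ and $|\pa_t\xi|\gtrsim1$. Integrate by parts in $x$, and use
\[
\|\pa_\xi\mathcal M_\xi\psi\|_m\le(1-\xi^2)^{-1/2}\|\nabla\psi\|_m\lesssim\lambda(1-\xi^2)^{-1/2}\|\psi\|_m .
\]
Including the boundary terms, the contribution is $O(\lambda\mathcal N_\lambda(P)R^{-a}w(P))$.
\end{proof}

\subsection{A single harmonic}
\begin{proposition}\label{fixed}
For each $\lambda$ we have $\|\Pi_\lambda\psi\|_m\le C_\lambda w$.
\end{proposition}
\begin{proof}
It suffices to treat the coefficient of one harmonic of degree $\ell$. We again call it $\psi$. It satisfies
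\[
4\pa_u\pa_v\psi+U\psi=Vf,\qquad U=V\big(\ell(\ell+1)+rD'\big)>0 .
\]
Suppose that the estimate fails. By Lemma~\ref{energy}, $|\psi|/(w\ee^{\varepsilon\tau})$ is bounded for every solution and every $\varepsilon>0$. We can therefore find solutions $\psi_n$ and numbers $0<\varepsilon_n\le1/n$ with
\[
|f_n|\le\mu/n,\qquad \sup\frac{|\psi_n|}{w\,\ee^{\varepsilon_n\tau}}=1 .
\]
Choose points $P_n$ where the quotient is at least $\frac12$. Lemma~\ref{energy} shows that $\tau_n=\tau(P_n)\to\infty$. Proposition~\ref{flat} then shows that $r(P_n)$ is bounded.

\emph{Passing to a limit.} Integrate the equation along the two past directed null rays from a point with $x\le\tau$. For the ray on which $v$ is constant, use \eqref{inner}. For the other, use \eqref{ends}. We find that, for $x\le\tau$,
\begin{equation}\label{derivs}
|\pa_v\psi_n|\lesssim r^{a-1}\tau^{-a-q}\ee^{\varepsilon_n\tau},\qquad |\pa_u\psi_n|\lesssim\ee^{-\kappa x^-}\tau^{-a-q}\ee^{\varepsilon_n\tau}.
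\end{equation}
If $x(P_n)$ is very negative, the second bound allows us to move $P_n$ at constant $v$ to a fixed value of $x$. So we may assume that $x(P_n)$ is bounded and $|\psi_n(P_n)|\gtrsim\tau_n^{-a-q}\ee^{\varepsilon_n\tau_n}$.

By \eqref{derivs}, a subsequence of
\[
\tau_n^{a+q}\,\ee^{-\varepsilon_n\tau_n}\,\psi_n(t+\tau_n,x)
\]
converges locally uniformly on $\mathbb R^2$. The limit $\Psi$ is not zero, and satisfies
\[
4\pa_u\pa_v\Psi+U\Psi=0,\qquad |\Psi|\le r^a,\qquad |\pa_v\Psi|\lesssim r^{a-1},\qquad |\pa_u\Psi|\lesssim\ee^{-\kappa x^-}.
\]

\emph{The limit must vanish.} For real $\xi\ne0$, let $\ee^{\pm i\xi x}h_\pm(\xi,x)$ be the Jost solutions of $-\pa_x^2+U-\xi^2$, normalized by $h_\pm\to1$ as $x\to\pm\infty$. They are linearly independent, by conservation of flux. They are smooth in $\xi$, and since $U$ is a symbol of order $-2$,
\[
\pa_\xi^nh_\pm=O(1),\qquad \pa_\xi^n\pa_xh_\pm=O(1/|x|)\qquad(x\to\pm\infty),
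\]
locally uniformly in $\xi\ne0$. For $\varphi_\pm\in C_c^\infty(\mathbb R\setminus0)$, put
\[
Z_\pm=\int\varphi_\pm(\xi)\,\ee^{i\xi(t\pm x)}h_\pm(\xi,x)\,d\xi .
\]
These solve the same equation as $\Psi$ and decay rapidly in $t$. So the quantity
\[
\int(\Psi\pa_xZ_\pm-Z_\pm\pa_x\Psi)\,dt=\int\big(\Psi(\pa_x\mp\pa_t)Z_\pm-Z_\pm(\pa_x\pm\pa_t)\Psi\big)\,dt
\]
is independent of $x$. The right side is $O(|x|^{a-1})$ as $x\to\pm\infty$, so it vanishes.

Fix $x_1$, and a function $\varphi(t)$ whose Fourier transform lies in $C_c^\infty(\mathbb R\setminus0)$. By linear independence, we can choose $\varphi_\pm$ so that $Z=Z_++Z_-$ satisfies $Z=0$ and $\pa_xZ=\varphi$ at $x=x_1$. Thus $\int\Psi(t,x_1)\varphi(t)\,dt=0$. Hence $\Psi(\cdot,x_1)$ is a polynomial, and is constant because it is bounded.

So $\Psi$ depends only on $x$, and $\pa_x^2\Psi=U\Psi$. Then $|\Psi|$ is convex and grows sublinearly at both ends, so it is constant. As $U>0$, we get $\Psi=0$, a contradiction.
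\end{proof}

\subsection{Conclusion of the linear argument}
To finish the proof of Theorem~\ref{linear}, it remains to prove \eqref{lin1}. Let $\lambda$ be large.

If $\lambda\ge R^{\frac12+\frac1{8m}}$, the coefficient of $\mathcal N_\lambda$ in Proposition~\ref{curved} is $O(\lambda^{-c})$. Otherwise $R$ is large, and the coefficient in Proposition~\ref{flat} is at most $R^{-1/(8m^2)}\le\lambda^{-c}$. This is because
\[
\Big(2-\frac1m\Big)\Big(\frac12+\frac1{8m}\Big)=a-\frac1{8m^2}.
\]
Apply these bounds at every point of $J$ and take the supremum. We obtain
\[
\mathcal N_\lambda(P)\le C+C\lambda^{-c}\mathcal N_\lambda(P).
\]
This proves \eqref{lin1} for all $\lambda$ above a fixed constant. Proposition~\ref{fixed} covers the finitely many remaining values.\qed

\section{Proof of Theorem~\ref{boot}}\label{close}
Choose $q$ with $\bar q<q<p-2$, and let $b=p\bar q>1$. Take $m$ so large that $q<1-2/m$ and $50/m\le q-\bar q$. Then
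\begin{equation}\label{weights}
r^3\eta^p\log(2+r)\lesssim B^p\mu,\qquad \tau^{48/m}\,\frac wr\lesssim(r+\tau)^{-1}\tau^{-\bar q}.
\end{equation}

Let $\chi$ be a smooth spherically symmetric function, compactly supported near $\Sigma$, and equal to $1$ near $\Sigma\cap\{r\le\bar R\}$. Put $F_0=\Box_g(\chi\lin)=[\Box_g,\chi]\lin$. In both cases of Theorem~\ref{main}, local linear theory gives
\[
\sup|\chi\lin|+\sup|F_0|+\|\nabla F_0\|_{L^2}\lesssim\epsilon .
\]
Write $\phi=\chi\lin+\psi/r$. Then $\psi$ has zero data and solves \eqref{red} with
\[
f=r^3\big(F_0-1_{\mathcal O}G(\tilde\phi)\big),\qquad |f|\lesssim\Lambda\mu1_{\mathcal Q},\qquad \Lambda=\epsilon+B^p .
\]
By \eqref{lin1} and Bernstein's inequality,
\begin{equation}\label{low}
\sum_{\lambda\le\tau_0^{24}}\|\Pi_\lambda\psi(P)\|_\infty\lesssim\Lambda\,\tau_0^{48/m}w(P).
\end{equation}
In case (b) there are no other terms.

In case (a), let $\lambda>\tau_0^{24}$. At each point $(t,x)\in\mathcal Q$ we approximate $G$ on $[-\eta,\eta]$ by a Lipschitz function $G_\lambda$. If $\lambda\le r^4$, take $G_\lambda=0$. Otherwise put $h_\lambda=\eta r\lambda^{-1/4}$, and let $G_\lambda$ be the piecewise linear interpolant of $G$ on a uniform mesh of width between $h_\lambda/2$ and $h_\lambda$. In the latter case,
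\[
|G-G_\lambda|\le\omega_G(\eta,h_\lambda),\qquad |G_\lambda'|\lesssim\eta^{p-1}r^{-1}\lambda^{1/4}.
\]
Set
\[
f_{1,\lambda}=-r^3\,1_{\mathcal O}(G-G_\lambda)(\tilde\phi),\qquad f_{2,\lambda}=f-f_{1,\lambda}.
\]
There are $O(\log(2+r))$ values $\lambda\le r^4$, and the remaining $h_\lambda$ form a geometric sequence. So \eqref{size}, \eqref{dini} and \eqref{weights} give
\begin{equation}\label{usedini}
\sum_\lambda\|f_{1,\lambda}\|_\infty\lesssim r^3\Big(\eta^p\log(2+r)+\int_0^\eta\omega_G(\eta,h)\frac{dh}h\Big)\lesssim\Lambda\mu .
\end{equation}
Since $r\eta^{p-1}\le1$, we have $|\nabla f_{2,\lambda}|\lesssim r^3|\nabla F_0|+\lambda^{1/4}|\nabla(r\phi)|$. By Lemma~\ref{energy},
\[
\|\nabla f_{2,\lambda}\|_{L^2(J)}\lesssim\Lambda\lambda^{1/4}\tau_0^{1/2}.
\]
Now \eqref{lin2} and Lemma~\ref{int} yield
\begin{equation}\label{high}
\sum_{\lambda>\tau_0^{24}}\|\Pi_\lambda\psi(P)\|_\infty\lesssim\Lambda\iint k\mu+\Lambda\sum_{\lambda>\tau_0^{24}}\lambda^{-1/4}\tau_0^4\lesssim\Lambda w(P).
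\end{equation}

The function $\mu$ is integrable over $\mathcal Q$. By \eqref{usedini} and dominated convergence, the series $\sum\Pi_\lambda\psi$ therefore converges uniformly where $\tau$ is bounded. Its terms are continuous, so $\phi$ is continuous on $\mathcal X$.

Finally, \eqref{weights}, \eqref{low} and \eqref{high} give
\[
|\phi|\le C(\epsilon+B^p)(r+\tau)^{-1}\tau^{-\bar q},
\]
with $C$ independent of $B$ and $\epsilon$. Take $B=C_1\epsilon$ with $C_1\ge4C$, and then take $\epsilon$ so small that $B^p\le\epsilon$. We obtain $|\phi|\le\eta/2$.\qed

\section{Proof of Theorem~\ref{counter}}
Past the first caustic, the fundamental solution has a principal value singularity along the light cone. We shall make a level set of $\phi$, at which $G$ is rough, coincide with a piece of that cone.

Let $z_c=\max z$. Take $P=(t_0,0)$ with $t_0=\pi/z_c+t_1$, where $t_1>0$ is small. Then $\Theta\le z_c(t_0-t)$, with equality at $x=0$. In particular $\Theta<3\pi/2$ on $J^-(P)$. Let $\gamma$ be the angle from the north pole of $\mathbb S^2$, and define
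\[
\rho=2\pi-\Theta-\gamma,\qquad \mathcal C=\{t\ge0,\ \rho\le0\},\qquad \Gamma=\{t=x=\rho=0\}.
\]
Along future directed causal curves $-d\Theta\ge|d\gamma|$, so $\rho$ is nondecreasing. Also $\pa_t\rho=E\ge z_c$. The set $\mathcal C$ is compact, lies in $\{t\le t_1\}$, and contains the past of each of its points. Near the circle $\Gamma$, the function $\rho$ is a smooth solution of the eikonal equation, and $\Theta>\pi$.

\begin{lemma}\label{wave}
There is a solution $\phi_*$ of $\Box_g\phi_*=0$, with data in $C_c^\infty(\Sigma)$, with the following properties. On $\mathcal C$ we have $\frac34\le\phi_*\le1$, and $\phi_*<1$ where $\rho<0$. Near $\Gamma$ we have $\phi_*=1+\rho\,a_*$, with $a_*$ smooth and positive.
\end{lemma}
\begin{proof}
Near $\Gamma$, solve the transport equations
\[
2g^{\mu\nu}\pa_\mu\rho\,\pa_\nu a_n+(\Box_g\rho)a_n=-\Box_ga_{n-1}/n\qquad(n\ge1),
\]
with $a_0=0$, and with $a_1=-1$ on $t=0$. By Borel's lemma there is a smooth function $W_0\sim\sum a_n\rho^n$ such that $\Box_gW_0$ vanishes to infinite order on $\rho=0$. Cut off this error near $\Gamma$, and split it into its smooth parts supported in $\rho\ge0$ and in $\rho\le0$. Subtract from $W_0$ the retarded solution for the first part and the advanced solution for the second. Both vanish to infinite order on $\rho=0$, by the monotonicity of $\rho$. We obtain an exact solution $W_1$ near $\Gamma$ which is $-\rho$ times a smooth positive function.

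Extend the Cauchy data of $W_1$ so that the resulting solution $W_2$ is positive on the open disc $\{t=x=0,\ \rho<0\}$, whose boundary is $\Gamma$. By compactness there is $0<d\le t_1$ such that $W_2\ge0$ on $\mathcal C\cap\{|x|+t\le d\}$, with strict inequality where $\rho<0$.

Let $W_3$ be the spherically symmetric solution with data $(0,h(x))$ at $t=-d/2$, where $h\ge0$ is smooth and vanishes exactly for $|x|\le d$. The Riemann function of the equation for $rW_3$ is $1+O(t_1^2)$ over times up to $2t_1$, and so is positive if $t_1$ is small. Hence, for $0\le t\le t_1$, the function $W_3$ vanishes where $|x|+t\le d/2$ and is positive elsewhere.

Put $W=c(W_2+CW_3)$, with $C$ large and then $c$ small. We have $0\le W\le\frac14$ on $\mathcal C$, with $W>0$ where $\rho<0$, and $W=cW_1$ near $\Gamma$. Constants solve the wave equation. We obtain $\phi_*$ by cutting off the data of $1-W$ away from $\mathcal C$.
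\end{proof}

Let $(\phi_0,\phi_1)$ be the data of $\phi_*$. With $\epsilon_n=4^{-n}$ for $n\ge1$, define
\[
G(s)=\ee^{-1/\epsilon_n}\,\omega\big(\min\{s-\epsilon_n,\,2\epsilon_n-s\}\big)\qquad\text{for }\epsilon_n\le s\le2\epsilon_n,
\]
and $G=0$ elsewhere. Since $\omega$ is increasing and subadditive, $G$ has the properties stated in Theorem~\ref{counter}. It vanishes on each interval $[\epsilon_n/2,\epsilon_n]$.

Fix $\epsilon=\epsilon_n$, and suppose that $\phi$ is a solution on $J^-(P)$ with data $\epsilon(\phi_0,\phi_1)$. Put
\[
F=G(\phi)\ge0,\qquad \Phi=\phi-\epsilon\phi_*=\Box_g^{-1}F .
\]
Constants may now depend on $\epsilon$ and $\phi$. Let $\mathcal U$ be a small neighborhood of $\Gamma$ in $\{t\ge0\}$. We shall show that
\begin{equation}\label{diverge}
\int_{\mathcal U\cap\{\rho>0\}}\frac F\rho\,d\mathrm{vol}_g
\end{equation}
is both infinite and finite.

\subsection{The integral diverges}
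For $s>0$, the compact set $\mathcal C\cap\{\rho\le-s\}$ contains the past of each of its points. On it, $\epsilon\phi_*$ takes values in the open interval $(\epsilon/2,\epsilon)$, where $G=0$. A continuity argument in $t$ shows that $\Phi=0$ there. Letting $s\to0$, we get $\Phi=F=0$ on $\mathcal C$.

For small $s$, the set $\mathcal S_s=\{t\ge0,\ 0\le\rho\le s\}$ has volume $O(s)$. By continuity, $\sup_{\mathcal S_s}F\to0$ as $s\to0$. On $\mathcal S_s$ we have $\Phi=\Box_g^{-1}(1_{\mathcal S_s}F)$, so the energy estimate gives $\|\pa_t\Phi\|_{L^2(\mathcal S_s)}=o(s^{1/2})$. Each integral curve of $\pa_t$ meets $\mathcal S_s$ in an interval of length $O(s)$, at whose initial point $\Phi=0$. Therefore
\[
\|\Phi\|_{L^2(\mathcal S_s)}=o(s^{3/2}).
\]

The set $\mathcal U\cap\{s/2<\rho<s\}$ has volume comparable to $s$, and on it $\epsilon\phi_*\ge\epsilon+2cs$. By Chebyshev's inequality, $\epsilon+cs\le\phi\le\frac32\epsilon$ on at least half of this set when $s$ is small. There $F\gtrsim\omega(cs)$. Summing over dyadic $s$, we see that \eqref{diverge} is infinite.

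\subsection{The integral converges}
Extend $F$ and $\psi=r\Phi$ by zero to $t<0$. Average both, with smooth probability densities, over time delays in $[1/i,2/i]$ and over rotations through angles at most $z_c/(2i)$. Call the results $F_i$ and $\psi_i$. They are smooth on each sphere, and satisfy \eqref{red} with $f=-r^3F_i$. They are uniformly bounded, and $\psi_i$ is bounded in $H^1$ by the energy estimate. Moreover $F_i\ge0$, and $F_i=0$ where $\rho\le z_c/(2i)$.

Evaluate \eqref{riemann} at the north pole. On the compact set $J^-(P)$ we have $A\sim1$ and $|\mathcal E|\lesssim1$. The operator $J_0(\nu\Theta)$ maps $H^1(\mathbb S^2)$ to $L^\infty(\mathbb S^2)$ with norm $O(\Theta^{-1/2})$. Hence
\begin{equation}\label{bounded}
\iint Ar^3\,\big[J_0(\nu\Theta)F_i\big](\text{north pole})=O(1)\qquad\text{uniformly in }i .
\end{equation}

Let $Q_\ell$ be the Legendre function of the second kind on $(-1,1)$. By the classical formulas of Stieltjes \cite[Chapter VIII]{sz}, for $0<\theta<\pi$ the functions $P_\ell(\cos\theta)$ and $\frac2\pi Q_\ell(\cos\theta)$ equal
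\[
\Big(\frac2{\pi\nu\sin\theta}\Big)^{1/2}\Big(\cos\big(\nu\theta\mp\tfrac\pi4\big)+O\Big(\frac1{1+\nu\sin\theta}\Big)\Big),
\]
with the upper and lower sign respectively. Likewise
\[
J_0(s)=\Big(\frac2{\pi s}\Big)^{1/2}\Big(\cos\big(s-\tfrac\pi4\big)+O\big(\la s\ra^{-1}\big)\Big).
\]
Take $\theta=\Theta$ or $\theta=2\pi-\Theta$, and recall that $2\nu$ is an odd integer. We obtain
\[
J_0(\nu\Theta)=\mathcal R_\ell+\Big(\frac{|\sin\Theta|}\Theta\Big)^{1/2}\times
\begin{cases}
P_\ell(\cos\Theta),&0<\Theta<\pi,\\
-\frac2\pi Q_\ell(\cos\Theta),&\pi<\Theta<\frac{3\pi}2,
\end{cases}
\]
where $|\mathcal R_\ell|\lesssim(\nu\Theta)^{-1/2}(1+\nu|\sin\Theta|)^{-1}$.

The multiplier $\mathcal R_\ell$ maps $L^2(\mathbb S^2)$ to $L^\infty(\mathbb S^2)$ with norm at most
\[
C\Big(\sum_\ell\nu|\mathcal R_\ell|^2\Big)^{1/2}\lesssim|\Theta\sin\Theta|^{-1/2}.
\]
This is integrable over $J^-(P)$, by the last assertion of Lemma~\ref{geo} and because $\pa_t\Theta\ne0$. The multiplier $P_\ell(\cos\Theta)$ is an average over circles. So both contribute $O(1)$ to \eqref{bounded}.

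For the remaining term we use Neumann's formula
\[
Q_\ell(\xi)=\frac12\,\mathrm{p.v.}\!\int_{-1}^1\frac{P_\ell(s)}{\xi-s}\,ds .
\]
It gives
\[
-\big[Q_\ell(\cos\Theta)F_i\big](\text{north pole})=\frac1{4\pi}\int_{\mathbb S^2}\frac{F_i\,d\vartheta}{\cos\gamma-\cos\Theta}.
\]
On the support of $F_i$ we have $\gamma<2\pi-\Theta<\pi$, and so $0<\cos\gamma-\cos\Theta\le\rho$. The integrand is thus nonnegative throughout $\{\Theta>\pi\}$, and is at least $F_i/\rho$. Since $|\sin\Theta|\gtrsim1$ on $\mathcal U$, we conclude from \eqref{bounded} that $\int_{\mathcal U\cap\{\rho>0\}}F_i/\rho$ is bounded uniformly in $i$. By Fatou's lemma, \eqref{diverge} is finite. This contradiction proves Theorem~\ref{counter}.\qed

\end{document}
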